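\documentclass[a4paper,11pt]{amsart}
\usepackage{hyperref,mathrsfs,amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\rank}{rank}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cal}{\mathcal{C}}
\newcommand{\Ical}{\mathcal{I}}
\renewcommand{\H}{\mathscr{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The heaven space of a q-umbilical hypersurface]{A direct proof of the heaven space construction for quaternionic-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\thispagestyle{empty}
\vspace{-10mm}
\section*{Abstract}
\begin{quote}
{\footnotesize
Marchiafava and Pantilie proved that a real analytic q-umbilical hypersurface of a quaternionic manifold determines
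a holomorphic distribution on the twistor space, which is contact precisely when the hypersurface is nondegenerate.
We obtain all the assertions of their theorem from the exterior derivative of one explicit one-form.}
\end{quote}

\section*{Introduction}

A real analytic conformal manifold of dimension three is the conformal infinity of an anti-self-dual Einstein metric \cite{LeB-Hspace}.
The same holds for quaternionic contact manifolds and quaternionic-K\"ahler metrics \cite{Bi}, under an integrability condition
in dimension seven \cite{Du-7}. In each case, the metric comes from a holomorphic contact structure on a twistor space.

Marchiafava and Pantilie \cite[Theorem 5.3]{MP} gave a non metrical generalization of these constructions. It associates to any real analytic
\emph{q-umbilical} hypersurface $M$ of a quaternionic manifold $N$ a nonintegrable holomorphic distribution on the twistor space of $N$.
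This distribution is transversal to the twistor lines over $N\setminus M$, and it is contact if and only if $M$ is \emph{nondegenerate}.
Their proof, which is the only one known to us in this generality, complexifies $N$ and embeds the twistor space of $M$ into a Grassmann bundle.
It then computes brackets of standard horizontal vector fields on two frame bundles. The transversality is not spelled out there.

In this paper, we prove the theorem (Theorem \ref{thm:main}) by working on the twistor space itself.
Let $f$ be a defining function of $M$, and let $(I,J,K)$ be a quaternionic frame in which $I$ is the tautological complex structure.
We consider the one-form
$$\theta=\dd f\circ(J+\ii K)\;,$$
whose exterior derivative is given by the Leibniz rule (Lemma \ref{lem:dtheta}).
Contracting $\dd\theta$ with the CR directions shows that $\ker\theta$ extends holomorphically from the points over $M$.
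Contracting it with the vertical direction gives the transversality, the nonintegrability and the contact criterion.
No result of \cite{MP} is used. Apart from the definition of the twistor space, we need only the classical extension of real analytic CR functions,
whose short proof is recalled.

The distribution is the one of \cite{MP}, and the ingredients have precedents.
The form $\theta$ is the analogue of the complex contact form $\eta_2+\ii\,\eta_3$ on Biquard's twistor space of a quaternionic contact manifold \cite{Bi}
(see, also, \cite{Mar} for dimension three). Duchemin \cite[Proposition 2.1]{Du-hyp} differentiates the forms $\dd f\circ I$, by using a quaternionic connection,
to characterise the quaternionic contact hypersurfaces. Our contribution is the short derivation of the whole theorem from one such computation.

\section{Brief review of hypersurfaces in quaternionic manifolds} \label{section:review}

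Let $N$ be a quaternionic manifold of dimension $4k$, $(k\geq1)$. Thus, we are given a bundle $Q\subseteq{\rm End}(TN)$, locally spanned by three
almost complex structures which satisfy the quaternionic identities, and preserved by a torsion free connection $\nabla$.
If $k=1$ then the corresponding conformal structure is required to be anti-self-dual.
The connection preserves the metric of $Q$ given by $S^2=-\langle S,S\rangle\,{\rm Id}$.
All the tensors will be extended complex multilinearly.

The \emph{twistor space} $\pi:Z_N\to N$ is the sphere bundle of $Q$, and its fibres are the \emph{twistor lines}.
For $I\in Z_N$, let $E^I\subseteq T^{\C}_{\pi(I)}N$ be the eigenspace of $I$ corresponding to $-\ii$.
The vertical space at $I$ is $I^{\perp}\subseteq Q_{\pi(I)}$, with the complex structure $S\mapsto IS$.
Then $Z_N$ is a complex manifold of dimension $2k+1$, for which $T^{0,1}_IZ_N$ is the direct sum of the vertical $(0,1)$ space
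and the horizontal lift of $E^I$ (see \cite{AHS}, \cite{Sal}).

Let $(M,E,\iota)$, with its connection, be a real analytic CR quaternionic manifold such that $\rank E=\dim M+1$.
Its \emph{heaven space} \cite[Corollary 5.4]{MOP} is a real analytic quaternionic manifold $N$ which contains $M$ as a real analytic hypersurface,
so that $E=TN|_M$ and the twistor space of $M$ is the real hypersurface $Z=\pi^{-1}(M)$ of $Z_N$, with the CR structure
$$\Cal=T^{\C}Z\cap T^{0,1}Z_N\;.$$
We shall use only the pair $M\subseteq N$. The heaven space is determined as a germ along $M$.
Therefore, as in \cite{MP}, we may replace $N$ by an open neighbourhood of $M$; in particular, we assume $M$ closed in $N$.
As $\pi$ is proper, this allows us to replace $Z_N$ by a subset of any given neighbourhood of $Z$.

Let $W$ be the largest quaternionic subbundle of $TN|_M$ contained in $TM$; it has rank $4k-4$. For $I\in Z$, the spaces
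$$U^I=E^I\cap T^{\C}M\;,\qquad W^I=E^I\cap W^{\C}$$
have dimensions $2k-1$ and $2k-2$, respectively.

Let $\Ical:\Lambda^2W\to TM/W$, $\Ical(x,y)=[x,y]\bmod W$, be the integrability tensor of $W$. Its pull back is the integrability tensor
of the distribution $(\dd\pi)^{-1}(W)$ on $Z$. Since $\Cal$ is closed under the bracket and $\dd\pi(\Cal_I)=U^I$,
the restriction of $\Ical$ to $W^I$ takes values in the line $U^I/W^I$.

\begin{defn}[\cite{MP}]
1) $M$ is \emph{nondegenerate} if the two-form $\Ical:\Lambda^2W^I\to U^I/W^I$ is nondegenerate, for any $I\in Z$.

2) $M$ is \emph{q-umbilical} if its second fundamental form, with respect to $\nabla$, vanishes on $U^I$, for any $I\in Z$.
\end{defn}

Let $f$ be a real analytic local defining function of $M$, with $\dd f$ nowhere zero, and let $B=\nabla\dd f$.
Then $B$ is symmetric and $B(x,y)=-\dd f(\nabla_xy)$, for any vector fields $x,y$ on $M$. Hence, $M$ is q-umbilical if and only if
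\begin{equation} \label{e:umbilic}
B(x,y)=0\;,\qquad(x,y\in U^I,\ I\in Z)\;.
\end{equation}

We end this section with a classical fact, due to Severi (see \cite[\S1.7]{BER}).

\begin{prop} \label{prop:Severi}
Let $S$ be a real analytic real hypersurface of a complex manifold, and let $a$ be a real analytic function on $S$ annihilated by the
$(0,1)$ vectors tangent to $S$. Then, at each point of $S$, there is a unique germ of a holomorphic function which extends $a$.
\end{prop}
\begin{proof}
In suitable holomorphic coordinates $(z_1,\ldots,z_n,w)$ we can solve the equation of $S$ for $\overline{w}$.
Then the real analytic germs on $S$ are just the convergent power series in $z,\overline{z},w$, and the $(0,1)$ vectors tangent to $S$ are spanned by the
derivatives $\partial/\partial\overline{z}_j$ with respect to these variables. The hypothesis says that the series of $a$ involves only $z$ and $w$.
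\end{proof}

\section{A one-form on the twistor space} \label{section:form}

From now on, $I$ also denotes the tautological section of $\pi^*Q$, and we omit the pull backs of $f$ and $\nabla$ from the notation.
For vectors $X,Y$ tangent to $Z_N$, we write $x=\dd\pi(X)$ and $y=\dd\pi(Y)$.

Locally, complete $I$ to a real analytic orthonormal frame $(I,J,K)$ of $\pi^*Q$, with $IJ=K$.
Let $A$ be the product of $J+\ii K$ with any nowhere zero real analytic function. The quaternionic identities give
$$\langle A,A\rangle=\langle A,I\rangle=0\;,\qquad IA=-\ii A\;,\qquad \ker A={\rm im}\,A=E^I\;.$$
Along $M$, the space $W^{\C}$ is the common kernel of $\dd f$, $\dd f\circ I$, $\dd f\circ A$ and $\dd f\circ\overline{A}$.
On $E^{-I}$ we have $I=\ii$ and $\overline{A}=0$, so that
\begin{equation} \label{e:W}
W^{-I}=\bigl\{\,x\in U^{-I}\;\big|\;\dd f(Ax)=0\,\bigr\}\;,\qquad(I\in Z)\;.
\end{equation}

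Define the one-forms $\theta$ and $\eta$, on an open subset of $Z_N$, by
$$\theta(X)=\dd f(Ax)\;,\qquad\eta(X)=\dd f(Ix)\;.$$
Then $\theta$ is real analytic, nowhere zero and of type $(1,0)$, whilst $\eta=\ii\,(\partial f-\overline{\partial}f)$.

As $\langle\nabla A,A\rangle=0$ and $A^{\perp}$ is spanned by $A$ and $I$, there are one-forms $\alpha$ and $\omega$ such that
\begin{equation} \label{e:nablaA}
\nabla A=\alpha\otimes A+\omega\otimes I\;.
\end{equation}
Here $\omega=\langle\nabla A,I\rangle=-\langle A,\nabla I\rangle$, and $\nabla I$ is the projection onto the vertical space.
The vertical $(0,1)$ and $(1,0)$ spaces are spanned by $A$ and $\overline{A}$, respectively.
Thus, $\omega$ is of type $(1,0)$, and there is a unique vertical vector field $V$ of type $(1,0)$ with $\omega(V)=1$.

\begin{lem} \label{lem:dtheta}
For any complex tangent vectors $X,Y$ of $Z_N$ we have
\begin{equation} \label{e:dtheta}
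\dd\theta(X,Y)=(\alpha\wedge\theta+\omega\wedge\eta)(X,Y)+B(x,Ay)-B(y,Ax)\;.
\end{equation}
\end{lem}
\begin{proof}
Since $\nabla$ is torsion free, $\dd\theta(X,Y)$ is obtained from $\bigl(\nabla_X(\dd f\circ A)\bigr)(y)$ by subtracting the same expression
with $X$ and $Y$ interchanged. By \eqref{e:nablaA}, this expression is equal to $B(x,Ay)+\alpha(X)\theta(Y)+\omega(X)\eta(Y)$.
\end{proof}

\section{The holomorphic distribution of a q-umbilical hypersurface} \label{section:main}

We can now prove the theorem of Marchiafava and Pantilie.

\begin{thm} \label{thm:main}
Let $M$ be a real analytic CR quaternionic manifold which is a q-umbilical hypersurface of its heaven space $N$.
Then $Z_N$ carries a nonintegrable holomorphic distribution $\H$, of codimension one, which is tangent to the twistor lines over $M$
and transversal to the twistor lines over $N\setminus M$. Moreover, the following are equivalent:

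\quad{\rm (i)} $\H$ is a holomorphic contact structure.

\quad{\rm (ii)} $M$ is nondegenerate.
\end{thm}
\begin{proof}
For $I\in Z$, define
\begin{equation} \label{e:H}
\H_I=T^{1,0}_IZ_N\cap\ker\theta=\bigl\{\,X\in T^{1,0}_IZ_N\;\big|\;Ax\in T^{\C}M\,\bigr\}\;.
\end{equation}
This hyperplane does not depend on $f$ and $A$, and it contains $V$.

\smallskip
\emph{Holomorphic extension.}
Near a point of $Z$, choose holomorphic coordinates $z_0,\ldots,z_{2k}$ on $Z_N$ and rescale $A$ so that
$$\theta=\dd z_0+\sum_{j\geq1}a_j\,\dd z_j\;.$$
Fix $I\in Z$, $X\in\Cal_I$ and $j\geq1$. By adding a suitable $(0,1)$ vector to $\partial/\partial z_j-a_j\,\partial/\partial z_0$
we obtain a vector $Y\in T^{\C}_IZ$. Then $\theta(Y)=0$, that is, $Ay\in U^I$.
Also, $x\in U^I$, so that $Ax=0$ and $\theta(X)=\eta(X)=\omega(X)=0$. Hence, \eqref{e:dtheta} and \eqref{e:umbilic} give
$$X(a_j)=\dd\theta(X,Y)=B(x,Ay)=0\;.$$
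By Proposition \ref{prop:Severi}, each $a_j|_Z$ has a unique holomorphic extension $\widetilde{a}_j$.
Thus, the kernel of the holomorphic form $\Theta=\dd z_0+\sum_{j\geq1}\widetilde{a}_j\,\dd z_j$ is, as a germ, the unique holomorphic extension of \eqref{e:H}.
By uniqueness, these germs patch to a holomorphic distribution $\H$ on a neighbourhood of $Z$.

\smallskip
\emph{Transversality.}
As $\Theta=\theta$ at the points of $Z$, we have $\Theta=\theta+f\beta$, for some one-form $\beta$.
Therefore, at the points of $Z$,
\begin{equation} \label{e:dTheta}
\dd\Theta=\dd\theta+\dd f\wedge\beta\;.
\end{equation}
Since $\dd\pi(V)=0$ and $\omega(V)=1$, from \eqref{e:dtheta} and \eqref{e:dTheta} we obtain, at these points,
$$\dd\Theta(V,\,\cdot\,)=\alpha(V)\,\theta+\eta-\beta(V)\,\dd f\;.$$
The left hand side is of type $(1,0)$, whilst the $(0,1)$ part of the right hand side is $-\bigl(\ii+\beta(V)\bigr)\overline{\partial}f$.
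Consequently, along $Z$,
\begin{equation} \label{e:key}
\beta(V)=-\ii\;,\qquad\dd\Theta(V,\,\cdot\,)=\alpha(V)\,\theta+2\ii\,\partial f\;.
\end{equation}
Now, $\Theta(V)=f\beta(V)$. Thus, near $Z$, the function $\Theta(V)$ vanishes exactly on $Z$. This is the required transversality.

\smallskip
\emph{Nonintegrability and the contact condition.}
Fix $I\in Z$, and let $\Omega$ be the restriction of $\dd\Theta$ to $\H_I$.
Through the horizontal lift, $T^{1,0}_IZ_N=\C V\oplus E^{-I}$. By \eqref{e:key} and \eqref{e:W}, the $\Omega$-orthogonal of $V$ is
$$V^{\perp}=\H_I\cap\ker\partial f=\C V\oplus W^{-I}\;.$$
This has dimension $2k-1$, whereas $\dim\H_I=2k$. Hence, $\Omega(V,\,\cdot\,)\neq0$, and $\H$ is nonintegrable at every point of $Z$.

Choose $V'\in\H_I$ with $\Omega(V,V')=1$, and split off the symplectic plane spanned by $V$ and $V'$.
We see that $\Omega$ is nondegenerate if and only if the form it induces on $V^{\perp}/\C V=W^{-I}$ is nondegenerate.
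To compute this form, extend $x,y\in W^{-I}$ to sections of $W^{\C}$, and let $X,Y$ be their horizontal lifts to $Z$.
As $\dd f$ and $\theta$ vanish identically on $X$ and $Y$, relation \eqref{e:dTheta} gives
$$\Omega(X,Y)=\dd\theta(X,Y)=-\theta\bigl([X,Y]\bigr)=-\dd f\bigl(A\,\Ical(x,y)\bigr)\;.$$
By \eqref{e:W}, $\dd f\circ A$ is injective on the line $U^{-I}/W^{-I}$, which contains $\Ical(x,y)$.
Thus, $\H$ is contact at $I$ if and only if $\Ical$ is nondegenerate on $W^{-I}$.
As $I\in Z$ is arbitrary and the contact condition is open, (i) and (ii) are equivalent.
\end{proof}

\begin{rem}
1) The case $k=1$ needs no separate treatment: then $W=0$, and $\H$ is always contact.

2) Condition (ii) holds if and only if the second fundamental form of $M$ is nondegenerate on $W$ (cf.\ \cite[Proposition 2.1]{Du-hyp}).
Indeed, by \eqref{e:umbilic}, the elements of $Q$ are skew-symmetric with respect to $B|_W$.
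Then \eqref{e:dtheta} gives $\Omega(X,Y)=2B(x,Ay)$ on $W^{-I}$, and $A$ maps $W^{-I}$ isomorphically onto $W^I$.
\end{rem}

Finally, we recall how the metric is obtained. Suppose that a twistor space is endowed with a holomorphic contact structure which is preserved by the antipodal map
and transversal to the twistor lines. Then the underlying quaternionic manifold has a corresponding semi-Riemannian quaternionic-K\"ahler metric,
of nonzero scalar curvature (\cite{LeB-qK}; for $k=1$, where this means an anti-self-dual Einstein metric, see \cite{LeB-Hspace}).

\begin{cor}[cf.\ {\cite[Corollary 5.4]{MP}}]
Let $M$ be a nondegenerate q-umbilical real analytic hypersurface of a quaternionic manifold $N$.
Then $M$ has an open neighbourhood $N'$ such that $N'\setminus M$ admits a quaternionic-K\"ahler metric, whose contact distribution is $\H$.
\end{cor}
\begin{proof}
The antipodal map $I\mapsto-I$ is antiholomorphic and replaces the line spanned by $A$ with its conjugate.
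Hence, it preserves the real distribution underlying \eqref{e:H} and, by the uniqueness of the holomorphic extension, that underlying $\H$, near $Z$.
By Theorem \ref{thm:main}, the result just recalled applies to $N'\setminus M$, for a sufficiently small $N'$.
\end{proof}

\end{document}
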